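\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\J}{\langle\nabla\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Destruction of standing breathers by light bullets in the two-dimensional sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collisions of light bullets with line solitons of the (2+1)-dimensional sine-Gordon equation are studied analytically. Every standing breather, whatever its frequency, is proved to be destroyed by arbitrarily weak bullets, and also by narrow high-frequency bullets of any fixed amplitude. After a logarithmically long time the field is, in some strip of unit width, at a fixed distance from all line solutions, of any shape, velocity and orientation. Kinks hit by the same bullets are still intact at that time. The argument includes a proof of the formally known growth rate of long transverse waves. It needs neither a spectral gap nor any knowledge of the fastest growing mode.
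\end{abstract}

\noindent\textit{Keywords:} sine-Gordon equation; light bullet; kink; standing breather; transverse instability

\section{Introduction}

In normalised units, the sine-Gordon equation in the plane reads
\begin{equation}\label{sg}
\phi_{tt}-\phi_{xx}-\phi_{yy}+\sin\phi=0 .
\end{equation}
Its $y$-independent solutions include the kinks and antikinks
\[
K=4\arctan\exp\Big(\pm\frac{x-vt}{\sqrt{1-v^2}}\Big),\qquad |v|<1,
\]
and the standing breathers of period $T=2\pi/\omega$,
\[
B=4\arctan\Big(\frac m\omega\,\frac{\sin\omega t}{\cosh mx}\Big),\qquad 0<m<1,\quad\omega=\sqrt{1-m^2}.
\]
Equation \eqref{sg} also models short optical pulses localised in both directions, called light bullets \cite{Xin,PX}. Pato and Bicudo \cite{PB} simulated collisions of a bullet with these line solitons. The bullet came through and the kinks survived, but the breather with $m=0.8$ fell apart. They asked for the reason.

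On the line, breathers are orbitally stable \cite{MP}, so the answer must involve the transverse direction. By a formal long-wave expansion, Kodama and Ablowitz \cite{KA} predicted that transverse waves of small wave number $k$ grow at the rate $c_mk$, where
\begin{equation}\label{cm}
c_m^2=\frac m\omega\arcsin m .
\end{equation}
Kevrekidis et al.\ \cite{K21} confirmed this numerically, found further unstable bands and simulated the break-up of the breather. The transverse stability of kinks is well known \cite{K18}, and for the $\phi^4$ model asymptotic stability under odd perturbations has recently been proved \cite{CY}. For the breather I know of no published proof of transverse instability, linear or nonlinear, and of no theorem on its collision with a bullet.

Such a theorem is proved here for every $m$. Three obstacles have to be overcome. First, the unstable Floquet multiplier emerges from a Jordan block embedded in continuous spectrum. Second, the usual passages from linear to nonlinear instability \cite{Gr,RT,GTZ} select a perturbation that grows at nearly the maximal rate, or assume that a given perturbation exceeds a fixed fraction of that rate \cite{Sm}. A bullet is prescribed in advance, the fastest mode is unknown, and the growth rates fill an interval. Third, a high-frequency bullet of amplitude one is small neither pointwise nor in energy.

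Section \ref{method} sets up the problem. In section \ref{results} the main theorem is stated, kinks are treated in \ref{kinks} and bullets in \ref{bullets}, perturbations of the breather are analysed in \ref{breathers}, and the theorem is proved in \ref{collision}. Section \ref{final} discusses its meaning and limits.

\section{Analytical method}\label{method}

Write $r=(x,y)$. A bullet of amplitude $a$, wave number $\gamma>0$, width $\sigma$ and unit direction $d$, launched from $r_0=(x_0,0)$, has the profile
\[
b=A\sin\theta,\qquad A=a\,e^{-|r-r_0-td|^2/4\sigma^2},\qquad\theta=\gamma\,\big(d\cdot(r-r_0)-t\big).
\]
Its collision with $\Phi=K$ or $\Phi=B$ is the solution of \eqref{sg} with
\[
(\phi,\phi_t)|_{t=0}=(\Phi,\Phi_t)|_{t=0}+f,\qquad f=\big(A\sin\theta,\,-\sqrt{1+\gamma^2}\,A\cos\theta\big)\big|_{t=0}.
\]
For $a=1$ this is the pulse of \cite{PB}, with the sign of the frequency chosen so that it travels along $d$. Since the sine is Lipschitz, the solution is global and $\phi-\Phi\in C(\R;H^1)\cap C^1(\R;L^2)$.

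Damage is measured on the slabs $Q_{t,s}=(t,t+1)\times\R\times(s,s+1)$ of space-time. Call a function $\psi$ on a slab a \emph{line field} if $e\cdot\nabla_{t,x,y}\psi=0$ for some constant unit vector $e\in\R^3$. Every solution of the one-dimensional equation is a line field, and so are all its translates, rotations and Lorentz boosts. The \emph{defect} of $\phi$ is
\[
D(t)=\sup_{s\in\R}\ \inf_{\psi\text{ line field}}\|\phi-\psi\|_{L^2(Q_{t,s})}.
\]
A change of the position, phase, frequency, velocity or orientation of a soliton produces no defect.

Fast oscillations are estimated as follows. Let $d=e_x$ and let $P(r,\theta)$ be periodic in $\theta$. Then $\gamma P_\theta=\partial_x[P]-P_x$, where $\partial_x[P]$ is the total derivative, so
\begin{equation}\label{osc}
\|P_\theta\|_{H^{-1}}\le\gamma^{-1}\big(\|\sup\nolimits_\theta|P|\|_2+\|\sup\nolimits_\theta|P_x|\|_2\big).
\end{equation}
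We have $\|\nabla^jA\|_2=C_j|a|\sigma^{1-j}$, and $f-(b,b_t)|_{t=0}$ equals $\big(0,(\gamma-\sqrt{1+\gamma^2})A\cos\theta+A_x\sin\theta\big)$. Since also $b_t=-b_x$, for fixed $a$, $\sigma\le1$ and $\gamma\ge\sigma^{-5}$ this gives
\begin{equation}\label{data}
\|f-(b,b_t)|_{t=0}\|_{L^2\times H^{-1}}=O(\sigma^4),\qquad\|f\|_{L^2\times H^{-1}}=O(\sigma).
\end{equation}

Perturbations of the breather obey equations of the form
\begin{equation}\label{lin}
u_{tt}-\Delta u+u+Wu=G,\qquad W=\cos B-1 .
\end{equation}
Put $\J=(1-\Delta)^{1/2}$ and $U=(u,\J^{-1}u_t)\in L^2(\R^2)^2$, so that the source enters the equation for $U$ as $(0,\J^{-1}G)$. Let $S(t,t')$ be the propagator for $G=0$, let $S_0(t)$ be the free propagator ($W=0$), and let $M=S(T,0)$.

After Fourier transformation in $y$, these become families of operators on $L^2(\R_x)^2$, with $\J$ replaced by $(1+k^2-\partial_x^2)^{1/2}$. This operator and its inverse have $k$-derivatives of norm at most $1$. Moreover $S_0(t;k)$ is unitary and $|W|\le2$. Duhamel's formula therefore gives
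\begin{equation}\label{prop}
\begin{gathered}
\|S(t,t';k)\|\le e^{2|t-t'|/\sqrt{1+k^2}},\\
\|\partial_kS(t,t';k)\|\le3|t-t'|e^{2|t-t'|},\qquad\|\partial_kS_0(t;k)\|\le|t| .
\end{gathered}
\end{equation}
For functions on $\R^2$, a norm without subscript means the uniformly local norm
\[
\|U\|=\sup_s\|w_sU\|_2,\qquad w_s(y)=(y-s+i)^{-1}.
\]

\begin{lemma}\label{tools}
(i) If $P(k)$ is a $C^1$ family of operators, then
\[
\|w_sPU\|_2\le\big(\sup\|P(k)\|+\sup\|P'(k)\|\big)\|w_sU\|_2 .
\]
(ii) For $1<p\le2$, $\|w_s\J^{-1}G\|_2\le C_p\|w_sG\|_p$.

\noindent(iii) If $|G|\le|u|^{3/2}$, then $\|\J^{-1}G\|\le C\|u\|^{3/2}$.
\end{lemma}

\begin{proof}
For (i), $w_sPw_s^{-1}=P+w_s[P,y]$, where $[P,y]=-iP'(k)$ and $|w_s|\le1$. For (ii), the kernel of $\J^{-1}$ is $e^{-|r|}/2\pi|r|$, and $|w_s(y)|\le(1+|y-y'|)|w_s(y')|$. The kernel times $1+|r|$ lies in $L^q$ for $1\le q<2$, so Young's inequality applies. For (iii), take $p=4/3$ and sum over unit strips to get $\int|w_s|^{4/3}u^2\le C\|u\|^2$.
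\end{proof}

\section{Results}\label{results}

\begin{theorem}\label{main}
Let $0<m<1$ and $\Phi=B$. There are constants $\delta,c,C>0$, depending only on $m$, with the following property. Consider either of these families of bullets.
\begin{enumerate}
\item[(a)] \emph{Weak bullets.} The parameters $\gamma,\sigma,d$ are arbitrary and fixed, $x_0$ is fixed outside a finite set determined by $m,\gamma,\sigma,d$, and $\eps=|a|$.
\item[(b)] \emph{Bullets of any amplitude.} The parameters $a\ne0$ and $x_0$ are arbitrary and fixed, $d=e_x$, $\gamma\ge\sigma^{-5}$, and $\eps=\sigma^2$.
\end{enumerate}
Then $D(t)=O(\eps^{1/2})$ uniformly for $0\le t\le c|\log\eps|$, and for every sufficiently small $\eps>0$,
\[
D(t)\ge\delta\qquad\text{for some }t\in[0,\,C|\log\eps|].
\]
\end{theorem}

In particular, (a) covers every bullet launched from far enough away, and (b) covers the amplitude $a=1$ used in \cite{PB}. The next two subsections contain elementary estimates with which the theorem should be compared.

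\subsection{Kink-like solitons}\label{kinks}

The following is an application of Bogomolny's identity \cite{Bo}.

\begin{proposition}\label{kink}
For $\Phi=K$, every bullet and all $t\ge0$,
\[
D(t)\le C\min\big\{\|f\|_{H^1\times L^2},\ (1+t)\|f\|_{L^2\times H^{-1}}\big\}.
\]
\end{proposition}

\begin{proof}
Let $\psi$ be a finite-energy perturbation of $K$ with $\psi_{tt}-\Delta\psi+\sin\psi=G$, and put
\[
E=\frac12\int_{\R^2}(\psi_t+v\psi_x)^2+\psi_y^2+\Big(\sqrt{1-v^2}\,\psi_x\mp2\sin\frac\psi2\Big)^2 .
\]
Each square vanishes for $\psi=K$. Up to an $x$-derivative, the density of $E$ is the energy density plus $v\psi_t\psi_x$. Hence $E'=\int G(\psi_t+v\psi_x)\le\|G\|_2\sqrt{2E}$.

For $\psi=\phi$ this gives $\|\phi_y\|_2\le C\|f\|_{H^1\times L^2}$. Next take $\psi=\phi-z$, where $z_{tt}-\Delta z+z=0$ with data $f$. Then $E(0)=0$, $|G|\le2|z|$ and $\|z\|_2\le\|f\|_{L^2\times H^{-1}}$, so $\|\psi_y\|_2\le2t\|f\|_{L^2\times H^{-1}}$. In both cases, compare $\phi$ with the $y$-average of $\psi$ over the slab and use Poincar\'e's inequality.
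\end{proof}

For the bullets (a), the defect of a kink is thus $O(|a|)$ for all time. For the bullets (b) it is $O(\sigma(1+t))$ by \eqref{data}, which remains small long after the time in Theorem \ref{main}.

\subsection{Light bullets}\label{bullets}

\begin{proposition}\label{bullet}
For $\Phi=K$ or $B$, and every bullet, $u=\phi-\Phi-b$ satisfies
\[
\|(u,u_t)\|_{H^1\times L^2}\le C|a|(\sigma+\sigma^{-1})e^{2t},\qquad t\ge0 .
\]
\end{proposition}

\begin{proof}
The data of $u$ have norm at most $C|a|(1+\sigma)$. In $b_{tt}-\Delta b$ only the second derivative of $A$ across $d$ remains. So $\|u_{tt}-\Delta u+u\|_2\le2\|u\|_2+C|a|(\sigma+\sigma^{-1})$, and Gronwall's inequality concludes.
\end{proof}

Since $\|b_t\|_2\ge|a|(\sqrt\pi\,\gamma\sigma-C)$, a bullet of given width crosses either soliton, at any angle, with relative error $O(1/\gamma)$ in the energy norm.

\subsection{Standing breathers}\label{breathers}

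\subsubsection{Perturbations independent of $y$}\label{oneD}

Here and in \ref{long}, $M(k)$ is written on Cauchy data $(u,u_t)\in\mathcal X=L^2(\R)\times H^{-1}(\R)$. On $\mathcal X$ it is an entire function of $k^2$, because $k^2$ enters the generator as a bounded perturbation. Put
\[
\Omega\big((u_0,u_1),(v_0,v_1)\big)=\int(u_0v_1-u_1v_0)\,dx,\qquad\mathsf s=\sech mx .
\]
For $k=0$, the functions $B_t$, $\partial_mB$, $B_x$ and $xB_t+tB_x$ solve the homogeneous equation. Their data at $t=0$ are
\begin{align*}
Z_1&=(4m\mathsf s,\,0),&Z_2&=\big(0,\,4\mathsf s(1-mx\tanh mx)\big),\\
Z_3&=(0,\,-4m^2\mathsf s\tanh mx),&Z_4&=(4mx\mathsf s,\,0).
\end{align*}
One finds $\Omega(Z_1,Z_2)=16$ and $\Omega(Z_3,Z_4)=16m$, while the other pairs are $\Omega$-orthogonal. So $\mathcal X$ is the direct sum of the span of the $Z_i$ and its $\Omega$-orthogonal complement $\mathcal X_c$.

The map $M(0)$ fixes $Z_1$ and $Z_3$, and sends $Z_4$ to $Z_4+TZ_3$. Differentiating $B(t+T)=B(t)$ in $m$ gives
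\begin{equation}\label{jordan}
M(0)Z_2=Z_2-\frac{mT}{\omega^2}Z_1 .
\end{equation}
It is classical that integrability relates the linearised flow to the free one \cite{MS,MP}. The next proof verifies an explicit form of this relation.

\begin{lemma}\label{free}
The space $\mathcal X_c$ is invariant under $M(0)$. The restriction $M_c$ of $M(0)$ to $\mathcal X_c$ is similar to a unitary operator without eigenvalues. In particular $\|M(0)^n\|\le C(1+|n|)$.
\end{lemma}

\begin{proof}
Let $\Box=\partial_t^2-\partial_x^2$ and
\[
p=\cosh^2mx,\quad q=\frac{m^2}{\omega^2}\sin^2\omega t,\quad\tau=p+q,\quad\rho=\log\tau,\quad H=m^2-\frac{2q}\tau .
\]
Then $W=-8pq/\tau^2$. From $p_x^2=4m^2p(p-1)$, $p_{xx}=4m^2p-2m^2$, $q_t^2=4q(m^2-\omega^2q)$ and $q_{tt}=2m^2-4\omega^2q$ one obtains
\begin{gather*}
\tau^2\rho_{tt}=2m^2(p-q)-4\omega^2pq,\qquad\tau^2\rho_{xx}=2m^2(p-q)+4m^2pq,\\
\tau^3\,\Box(q/\tau)=(p-q)(2m^2\tau-4pq).
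\end{gather*}
Consequently
\begin{equation}\label{ids}
\begin{aligned}
2\Box\rho&=W,&(\Box+W)\rho_x&=-2H_x,\\
(\Box+W)\rho_t&=2H_t,&(\Box+W)H&=-2\rho_{tt}.
\end{aligned}
\end{equation}
If $\Box z+z=0$, then
\begin{equation}\label{darboux}
u=z_{xx}-\rho_xz_x-\rho_tz_t+Hz
\end{equation}
solves $(\Box+1+W)u=0$. Indeed, after substituting $z_{tt}=z_{xx}-z$, the terms in $z_{xt}$ cancel, and the coefficients of $z_{xx},z_x,z_t,z$ vanish by the four identities \eqref{ids}.

At $t=0$ and at $t=T$, formula \eqref{darboux} maps $(z,z_t)$ to $(\mathcal D_0z,\mathcal D_1z_t)$, where
\[
\mathcal D_1=\mathcal Q^2,\qquad\mathcal D_0=\mathcal Q^2+2m^2\mathsf s^2,\qquad\mathcal Q=\partial_x-m\tanh mx=\mathsf s^{-1}\partial_x\,\mathsf s .
\]
Since $\mathcal Q^*\mathcal Q=m^2-\partial_x^2$ and $\ker\mathcal Q^*$ is spanned by $\mathsf s$, the operator $\mathcal Q:H^{j+1}\to H^j$ is Fredholm of index $-1$. Hence $\mathcal D_1:H^1\to H^{-1}$ has index $-2$. So does $\mathcal D_0:H^2\to L^2$, a compact perturbation of $\mathcal Q^2$.

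The equation $g''=0$ has the solutions $1$ and $x$. The equation $g''+2m^2\mathsf s^2g=0$ has the solutions $\tanh mx$ and $1-mx\tanh mx$. For a nonzero solution of either equation, $g/\mathsf s$ is not square integrable, so $\mathcal D_1$ and $\mathcal D_0$ are injective. The functions $\mathsf sg$ span their cokernels. Comparing with $Z_1,\dots,Z_4$, one sees that $\mathcal D_0\oplus\mathcal D_1$ is an isomorphism from $H^2\times H^1$ onto $\mathcal X_c$. It conjugates the free Klein--Gordon flow over one period to $M_c$.
\end{proof}

\subsubsection{Long transverse waves}\label{long}

Let $\alpha_1=-\Omega(Z_2,\cdot)/16$ and $\alpha_2=\Omega(Z_1,\cdot)/16$ be the coordinates along $Z_1$ and $Z_2$. The next result justifies the prediction \eqref{cm}.

\begin{proposition}\label{floquet}
There is $k_0>0$ such that, for $0<k<k_0$, the operator $M(k)$ has a real eigenvalue
\[
\mu(k)=1+c_mTk+O(k^2)>1
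\]
and a left eigenvector $\Lambda_k\in\mathcal X^*$, both real-analytic in $k$. Moreover $\|\Lambda_k-\alpha_2\|=O(k)$, and for each fixed $V\in\mathcal X$,
\begin{equation}\label{left}
\Lambda_k(V)=\alpha_2(V)-k\,\frac{2\pi\arcsin m}{c_mT}\,\alpha_1(V)+o(k).
\end{equation}
\end{proposition}

\begin{proof}
Parity in $x$ is preserved, so we work with even functions and extend $\Lambda_k$ by zero on odd ones. A homogeneous solution with wave number $k$ satisfies
\[
\frac d{dt}\int(B_tu_t-B_{tt}u)\,dx=-k^2\int B_tu\,dx .
\]
Since $B_t=4m\sqrt p\,\tau^{-1}\cos\omega t$, integration in $t$ and the substitution $\xi=\tanh mx$ give
\[
\int_0^T\!\!\int B_t^2\,dx\,dt=\int\frac{16\pi m^2\,dx}{\sqrt{p(\omega^2p+m^2)}}=\int_{-1}^1\frac{16\pi m\,d\xi}{\sqrt{1-m^2\xi^2}}=32\pi\arcsin m .
\]
Therefore $\alpha_2(M(k)Z_1)=-2\pi k^2\arcsin m+O(k^4)$.

Use the scaled coordinates $V=\xi_1Z_1+k(\xi_2Z_2+V_c)$ with $V_c\in\mathcal X_c$. By \eqref{jordan} and the analyticity in $k^2$,
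\begin{equation}\label{block}
\frac{M(k)-I}k=\begin{pmatrix}0&-mT/\omega^2&0\\-2\pi\arcsin m&0&0\\Y&0&(M_c-I)/k\end{pmatrix}+O(k)
\end{equation}
in operator norm, with a fixed $Y\in\mathcal X_c$. The upper $2\times2$ block has the eigenvalues $\pm c_mT$. On the disc $|\zeta-c_mT|\le c_mT/2$, Lemma \ref{free} gives
\[
\big\|\big(\zeta-(M_c-I)/k\big)^{-1}\big\|\le\frac{Ck}{|1+k\zeta|-1}\le C .
\]
So the block triangular operator in \eqref{block} has one simple eigenvalue and no other spectrum in this disc. Its resolvent is bounded on the boundary, uniformly in $k$. The $O(k)$ term moves the eigenvalue and its Riesz projection by $O(k)$. This produces $\mu(k)$, which is real because it is the only eigenvalue in a disc symmetric about the real axis, and analytic because it is simple.

The left eigenvector of the triangular operator is $(-2\pi\arcsin m/(c_mT),1,0)$. With the normalisation $\Lambda_k(Z_2)=1$, this proves all the assertions except that $\Lambda_k(V)=o(k)$ for $V\in\mathcal X_c$. For such $V$, the eigenvalue equation gives
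\[
\Lambda_k(V)=\Lambda_k\big(M(k)-M(0)\big)(\mu-M_c)^{-1}V=O(k)\,\|(\mu-1)(\mu-M_c)^{-1}V\|_{\mathcal X}.
\]
The last norm tends to zero by the spectral theorem and dominated convergence, because $1$ is not an eigenvalue of $M_c$.
\end{proof}

Fix $I_0=[k_0/4,k_0/2]$ and $\beta>0$ with $\mu\ge e^{4\beta}$ on $I_0$. Both depend only on $m$.

\subsubsection{Persistence of growth}\label{persist}

A bullet that excites these waves may also excite faster ones, whose nonlinear effects could then dominate. We therefore do not follow an individual mode. We show instead that a small solution which has started to grow cannot slow down appreciably. The idea is a variant of logarithmic convexity \cite{AN}.

\begin{lemma}\label{three}
There are $C,N$ such that, for $\lambda\in[\beta,3\beta]$, $0<h\le\min(1,\beta/2)$ and integers $L,L'\ge1$,
\[
\|M^LU\|\le Ch^{-2N}\big(e^{(\lambda+h)L}\|U\|+e^{-(\lambda-h)L'}\|M^{L+L'}U\|\big).
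\]
\end{lemma}

\begin{proof}
We first claim that there are $C,N\ge1$ and sets $\Sigma_k$ of at most $N$ points such that
\[
\|(\zeta-M(k))^{-1}\|\le C\big(1+\operatorname{dist}(\zeta,\Sigma_k)^{-N}\big),\qquad k\in\R,\quad e^{\beta/2}\le|\zeta|\le e^{4\beta}.
\]
For large $|k|$ this follows from \eqref{prop}. For any $k$, the operator $(1+k^2-\partial_x^2)^{-1/2}W(t)$ is compact. By Duhamel's formula $M(k)$ is a compact perturbation of a unitary operator, so its spectrum outside the unit disc consists of isolated eigenvalues of finite multiplicity.

Choose a circle of radius in $(1,e^{\beta/4})$ in the resolvent set. It stays there for nearby $k$, and the spectral subspace belonging to its exterior has constant finite dimension. On that subspace the claim is Cramer's rule. On the complementary subspace the resolvent is bounded by Cauchy's formula. A finite covering of the remaining values of $k$ proves the claim.

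For each $k$, one can now choose a circle with radius in $[e^{\lambda-h},e^{\lambda+h}]$ at distance at least $ch$ from $\Sigma_k$. On it the resolvent is at most $Ch^{-N}$. By \eqref{prop}, this persists on a $k$-interval of length $ch^N$. Take a partition of unity $\chi_j$ subordinate to such intervals, with bounded overlap and $|\chi_j'|\le Ch^{-N}$. Call the corresponding circles $\mathcal C_j$ and put
\[
P_n(k)=\sum_j\frac{\chi_j(k)}{2\pi i}\oint_{\mathcal C_j}\zeta^n(\zeta-M(k))^{-1}d\zeta,\qquad n\in\mathbb Z .
\]
Lemma \ref{tools}(i) gives $\|P_nU\|\le Ch^{-2N}e^{\lambda n+h|n|}\|U\|$. The difference $P_{n+1}-P_nM$ equals $I$ for $n=-1$ and vanishes otherwise. Hence $M^L=P_L-P_{-L'}M^{L+L'}$.
\end{proof}

\begin{lemma}\label{growth}
For each small $\eps$, let $U_{n+1}=MU_n+\eps g_n+R_n$ and $X_n=\|U_n\|$. Let $V_0=U_0/\eps$ and $V_{n+1}=MV_n+g_n$. Assume the following.
\begin{enumerate}
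\item[(H1)] For each $\eta>0$, $\|V_0\|\le\eps^{-\eta}$ and $\|g_n\|\le\eps^{-\eta}e^{-mTn}$ once $\eps$ is small enough.
\item[(H2)] $\|R_n\|\le C_0(X_n+\eps)^{9/8}$ whenever $X_n\le1$, with $C_0$ depending only on $m$.
\item[(H3)] $\|V_n\|\ge c_1e^{4\beta n}/(1+n)$ for $n\ge n_0$, with $c_1>0$ and $n_0$ independent of $\eps$.
\end{enumerate}
Then $X_n\le\eps^{3/4}$ for $n\le c|\log\eps|$ and small $\eps$. Moreover, for each integer $j\ge1$ there is $\delta_j>0$ such that, for all small $\eps$, some $n\in[j,C|\log\eps|]$ satisfies
\begin{equation}\label{record}
\delta_j\le X_n\le1/j,\qquad X_{n-i}\le e^{-\beta i}X_n\quad(0\le i\le j).
\end{equation}
Here $c,C$ depend only on $m$, and $\delta_j$ only on $m$ and $j$.
\end{lemma}

\begin{proof}
Put $\ell=|\log\eps|$ and fix $\Gamma\ge1$ with $e^\Gamma\ge\|M\|+4C_0+2$. The number $\eta$ will be small, depending only on $m$.

\emph{Step 1: the linear stage.} Let $n_1=\lfloor\ell/(40\Gamma)\rfloor$. By induction, $X_n\le\eps^{1-\eta}e^{\Gamma n}\le\eps^{3/4}$ for $n\le n_1$. Summing the errors,
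\[
\|U_{n_1}-\eps V_{n_1}\|\le C\ell\,\eps^{\frac98(1-\eta-\frac1{40})}\le\eps .
\]
So (H3) gives $X_{n_1}\ge\eps e^{7\beta n_1/2}$.

Let $n_*$ maximise $X_ne^{-3\beta n}$ on $[0,n_1]$. Then $\eps e^{\beta n_1/2}\le X_{n_*}\le\eps^{1-\eta}e^{\Gamma n_*}$. Hence $n_*\ge2\kappa\ell$ for some $\kappa=\kappa(m)>0$, and
\begin{equation}\label{start}
\eps\le X_{n_*}\le\eps^{3/4},\qquad X_{n_*-L}\le e^{-3\beta L}X_{n_*}\quad(0\le L\le n_*).
\end{equation}
Put $\nu=\min(1/8,mT\kappa/2)$ and take $\eta\le\nu$. For $n\ge\kappa\ell$ we have $\eps\|g_n\|\le\eps^{1+\nu}$. If also $X_n\le1$, then
\begin{equation}\label{err}
\|U_{n+1}-MU_n\|\le C(X_n+\eps)^{1+\nu},\qquad X_{n+1}+\eps\le e^\Gamma(X_n+\eps).
\end{equation}

\emph{Step 2: one window.} Put $c_2=\min(\kappa,\nu/(20\Gamma))$. Suppose that $X=X_n\ge\eps$ and $L'=\lfloor c_2\log(1/X)\rfloor$, and that for some $\lambda\in[2\beta,3\beta]$ and $L\in[L',3L']$,
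\[
n-L\ge\kappa\ell,\qquad X_{n-L}\le e^{-\lambda L}X .
\]
We claim that, if $L'$ exceeds a constant depending on $m$,
\begin{equation}\label{step}
X_{n+L'}\ge e^{(\lambda-4h)L'}X,\qquad h=(L')^{-1/2}.
\end{equation}
By \eqref{err}, $X_i+\eps\le2X^{1-4c_2\Gamma}\le1$ for $n-L\le i\le n+L'$. On this interval $U_i$ therefore differs from the linear evolution of $U_{n-L}$ by at most
\[
CL'X^{(1-4c_2\Gamma)(1+\nu)}\le CL'X^{1+3\nu/4}\le X/4 .
\]
Lemma \ref{three}, with $\lambda-2h$ in place of $\lambda$, gives
\[
\tfrac34X\le C(L')^N\Big(e^{-hL}X+e^{-(\lambda-3h)L'}\big(X_{n+L'}+\tfrac14X\big)\Big).
\]
Since $hL\ge hL'=\sqrt{L'}$, this implies \eqref{step} for large $L'$.

\emph{Step 3: iteration.} By \eqref{start}, Step 2 applies with $n=n_*$, $\lambda=3\beta$ and $L=L'\le\kappa\ell$. Replace $(n,L,\lambda)$ by $(n+L',L',\lambda-4h)$, and repeat as long as the next window has length at least a large constant $L_*$.

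Because $e^{\beta L'}X\le X_{n+L'}\le2e^{\Gamma L'}X$, the next length lies between $L'/3$ and $(1-c_2\beta/2)L'$. The lengths thus decrease geometrically, and the losses $4h$ add up to at most $CL_*^{-1/2}\le\beta$. So $\lambda$ never falls below $2\beta$, and the hypotheses of Step 2 persist.

The iteration stops at a time $n\le n_1+\ell/(2\beta)$. The last window $[n-L,n]$ satisfies
\[
L_*\le L=\lfloor c_2\log(1/X_{n-L})\rfloor\le3L_*,\qquad X_n\ge e^{2\beta L}X_{n-L}.
\]
Let $n'$ maximise $X_ie^{-\beta i}$ on this window. Then
\[
e^{\beta L}X_{n-L}\le X_{n'}\le2e^{\Gamma(n'-n+L)}X_{n-L}.
\]
It follows that $n'-(n-L)\ge(\beta L_*-1)/\Gamma$ and $e^{-4L_*/c_2}\le X_{n'}\le2e^{-L_*/(2c_2)}$. For $L_*$ large in terms of $j$ and $m$, this is \eqref{record} at $n'$, with $\delta_j=e^{-4L_*/c_2}$.
\end{proof}

\subsection{Collision between light bullets and standing breathers}\label{collision}

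We now prove Theorem \ref{main}. In both cases we shall find a function $u$ that solves \eqref{lin} with $G=\eps F+R$ and $\|U(0)\|=O(\eps)$. For each $\eta>0$ and small $\eps$ it will satisfy
\begin{equation}\label{source}
\begin{aligned}
\|\J^{-1}F\|&\le\eps^{-\eta}e^{-mt},\\
\|\J^{-1}R\|&\le C\min(\|U\|,\|U\|^{3/2})+\eps^{1/5}(\|U\|+\eps),
\end{aligned}
\end{equation}
with an absolute constant $C$.

Put $U_n=U(nT)$, and let $g_n$ and $R_n$ be the Duhamel integrals of $F$ and $R$ over $[nT,(n+1)T]$. By \eqref{prop}, Lemma \ref{tools}(i) and Gronwall's inequality,
\begin{equation}\label{period}
\|U(t)\|\le C(m)\,(X_n+\eps^{15/16}),\qquad nT\le t\le(n+1)T .
\end{equation}
So (H1) and (H2) follow from \eqref{source}, since $\frac{15}{16}\cdot\frac65=\frac98$.

For (H3), let a hat denote the Fourier transform in $y$, and identify vectors with the corresponding Cauchy data. Then
\[
\mathcal A_{n,\eps}(k):=\mu^{-n}\Lambda_k(\hat V_n)=\Lambda_k(\hat V_0)+\sum_{i<n}\mu^{-i-1}\Lambda_k(\hat g_i).
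\]
It is enough to show that, as $n\to\infty$ and $\eps\to0$, this converges uniformly on $I_0$ to a function $\mathcal A\not\equiv0$ that is real-analytic on $(0,k_0)$. Indeed, one can then choose $\chi\in C_c^\infty(I_0)$ with $\int\chi\mathcal A\ne0$. Plancherel's theorem gives
\[
0<c\le\Big|\int\chi\mathcal A_{n,\eps}\,dk\Big|\le C\|\chi\mu^{-n}\Lambda_k\|_{H^1_k}\|w_0V_n\|_2\le C(1+n)e^{-4\beta n}\|V_n\| .
\]

\subsubsection{Weak bullets}

Take $u=\phi-B$, $F=0$ and $R=R^0:=\sin B+u\cos B-\sin(B+u)$. Since $|R^0|\le\min(2|u|,|u|^{3/2})$, Lemma \ref{tools} gives \eqref{source}. For either sign of $a$, the function $\mathcal A(k)=\Lambda_k(\hat f(k))/\eps$ is independent of $\eps$ and real-analytic.

The vector $\hat f(0)$ is real and $\hat f'(0)$ is purely imaginary. Taking real parts in \eqref{left}, one finds that $\mathcal A\equiv0$ forces $\alpha_2(\hat f(0))=\alpha_1(\hat f(0))=0$. With $\xi=x-x_0$ and $\gamma'=\gamma\,d\cdot e_x$, the Gaussian integration in $y$ turns these conditions into $I_1=I_2=0$, where
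\begin{align*}
I_1(x_0)&=\int\sech(mx)\,\cos(\gamma'\xi)\,e^{-\xi^2/4\sigma^2}dx,\\
I_2(x_0)&=\int\sech(mx)\,(1-mx\tanh mx)\,\sin(\gamma'\xi)\,e^{-\xi^2/4\sigma^2}dx .
\end{align*}
By dominated convergence, as $x_0\to-\infty$,
\[
e^{-mx_0}\Big(I_1+\frac{iI_2}{mx_0}\Big)\longrightarrow2\int e^{(m+i\gamma')\xi-\xi^2/4\sigma^2}d\xi=4\sqrt\pi\,\sigma\,e^{\sigma^2(m+i\gamma')^2}\ne0 .
\]
The function $I_1$ is even, $I_2$ is odd, and both are real-analytic. They therefore have only finitely many common zeros. These form the exceptional set in (a), and outside it (H3) holds.

\subsubsection{Bullets of any amplitude}

Take $u=\phi-B-b$. Since $b_{tt}-\Delta b=-A_{yy}\sin\theta$, the source in \eqref{lin} is
\[
G=R^0+R^1+\Psi,\qquad\Psi=\sin B-\sin(B+A\sin\theta)+A_{yy}\sin\theta ,
\]
where $R^1=\sin(B+u)+\sin(B+b)-\sin(B+b+u)-\sin B$ satisfies $|R^1|\le|b||u|$. By Lemma \ref{tools}(ii) with $p=4/3$,
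\[
\|\J^{-1}R^1\|\le C\|b\|_4\|U\|\le C\eps^{1/4}\|U\| .
\]
As is usual in nonlinear geometric optics \cite{Ra}, we split off the mean of $\Psi$ over $\theta$. It is
\[
\eps F:=\big(1-J_0(A)\big)\sin B,
\]
where $J_0$ is the Bessel function. The rest is $P_\theta$ for a periodic $P$ with $|P|+|P_x|\le C(|A|+|A_x|+|A_{yy}|+|A_{xyy}|)$. By \eqref{osc}, its $H^{-1}$ norm is at most $C\gamma^{-1}\sigma^{-2}\le C\eps^{3/2}$. This proves the bound in \eqref{source} for $R=G-\eps F$.

From $0\le1-J_0(A)\le A^2/4$ and $|\sin B|\le Ce^{-m|x|}$ we get
\[
\|F(t)\|_p\le C\eps^{1/p-1}e^{-mt},\qquad1\le p\le2 .
\]
Lemma \ref{tools}(ii) with $p$ close to $1$ gives the bound on $F$. By \eqref{data}, $V_0\to0$. The same estimate in the variable $x$ alone shows that $\hat V_0(k)\to0$ uniformly for $|k|\le k_0$.

As $\sigma\to0$, the function $\hat F(t,\cdot,k)$ converges in $H^{-1}(\R)$ to the moving point source
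\[
\kappa_a\sin B(t,x_0+t)\,\delta_{x_0+t},\qquad\kappa_a=\int_{\R^2}\big(1-J_0(ae^{-|r|^2/4})\big)dr>0 .
\]
The convergence is uniform for $|k|\le k_0$. It is dominated by $Ce^{-mt}$, because $L^1(\R)\subset H^{-1}(\R)$. So $\mathcal A_{n,\eps}$ converges uniformly on $I_0$ to
\[
\mathcal A(k)=\sum_{i\ge0}\mu(k)^{-i-1}\Lambda_k\big(g_i^0(k)\big),
\]
where $g_i^0(k)$ is the Duhamel integral of the point source over the $i$-th period. These integrals are entire in $k$ and locally uniformly $O(e^{-mTi})$. Hence $\mathcal A$ is real-analytic on $(0,k_0)$.

For $k=0$, a source $G$ changes $\int(B_tu_t-B_{tt}u)\,dx$ at the rate $\int B_tG\,dx$. Also $B_t\sin B=-W_t=-2(\partial_t+\partial_x)(\rho_{tt}-\rho_{xt})$ by \eqref{ids}. Since $\Lambda_k\to\alpha_2$,
\[
\mathcal A(0^+)=\frac{\kappa_a}{16}\int_0^\infty(B_t\sin B)(t,x_0+t)\,dt=\frac{\kappa_a}8\rho_{tt}(0,x_0)=\frac{\kappa_am^2}4\sech^2mx_0>0 .
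\]
Thus (H3) holds for every $a\ne0$ and every $x_0$. All the estimates are uniform in $\gamma\ge\sigma^{-5}$.

\subsubsection{Loss of shape}

Lemma \ref{growth} now applies to both families. Its first assertion and \eqref{period} give $D(t)=O(\eps^{1/2})$ for $t\le c|\log\eps|$; in case (b) one also uses $\|b\|_2=O(\eps^{1/2})$. It remains to exclude that the growing perturbation merely carries $B$ into another line field.

We claim that $\delta=\delta_j/j$ works for some $j$ depending only on $m$. Suppose not. Then for each $j$ there is a family of type (a) or (b), and there are arbitrarily small $\eps$, such that $D(t)<\delta_j/j$ on $[0,nT]$, with $n$ as in \eqref{record}. Choose $\eps$ so small that $\eps^{1/2}$, and in case (b) also $\|b\|_2$, is below $\delta_je^{-\beta j}/j$.

Put $\xi_j=X_n$ and $v^j(t)=u(t+nT)/\xi_j$, with associated vector $\mathcal V^j$. After a translation in $y$, \eqref{record} and \eqref{period} give
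\begin{equation}\label{anc}
\|w_0\mathcal V^j(0)\|_2\ge\tfrac12,\qquad\|\mathcal V^j(t)\|\le Ce^{\beta t/T}\quad(-jT\le t\le0).
\end{equation}
By \eqref{source} and $\xi_j\to0$, the function $v^j$ solves \eqref{lin} with a source $G^j$ such that $\|\J^{-1}G^j\|\to0$ uniformly on this interval.

The $\mathcal V^j$ are equicontinuous in $t$ as tempered distributions. Along a subsequence, $w_0\mathcal V^j(t)$ therefore converges weakly in $L^2$ for every $t\le0$. The limit corresponds to a solution $v$ of the homogeneous equation that obeys the upper bound in \eqref{anc} for all $t\le0$.

\emph{The limit vanishes.} Fix a slab $Q$ in $t<0$. On $Q$, the function $B+\xi_jv^j$ is within $o(\xi_j)$ of a line field in $L^2$. So there are unit vectors $e^j=(e^j_0,e^j_1,e^j_2)$ with
\[
\xi_j^{-1}(e_0^jB_t+e_1^jB_x)+e^j\cdot\nabla_{t,x,y}v^j\longrightarrow0
\]
in distributions on $Q$. The functions $B_t$ and $B_x$ are linearly independent on $Q$, so $e_0^j,e_1^j=O(\xi_j)$. Along a further subsequence $e^j\to(0,0,\pm1)$, and $v_y$ is a constant linear combination of $B_t$ and $B_x$ on $Q$.

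Hence $v_{yy}=0$ for all $t<0$. The uniformly local bound then forces $v_y=0$. So $v$ solves the one-dimensional linearised equation, and its data decay exponentially in $\mathcal X$ as $t\to-\infty$. By Lemma \ref{free} that flow grows at most linearly, so $v=0$.

\emph{The limit cannot vanish.} Fix $t_1>0$. Duhamel's formula for the free flow, \eqref{prop} and Lemma \ref{tools}(i) give
\[
\tfrac12\le(1+t_1)\Big(Ce^{-\beta t_1/T}+\int_{-t_1}^0\big\|w_0\J^{-1}(G^j-Wv^j)\big\|_2\,dt\Big).
\]
By Lemma \ref{tools}(ii) and the decay of $W$ and $w_0$, the part of $v^j$ in $|r|>\varrho$ contributes $O(\varrho^{-1/2})$ to the integrand, uniformly in $j$. The part in $|r|\le\varrho$ contributes $o(1)$ by Rellich's theorem, because $v^j(t)\rightharpoonup0$. So the integral tends to zero. Taking $t_1$ large gives a contradiction, and Theorem \ref{main} is proved. \qed

\section{Final remarks}\label{final}

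The proofs answer the question of \cite{PB}. In its rest frame, a kink minimises the energy on each line $y=\text{const}$ among fields joining the same vacua. It has no energy to release, so its transverse gradient is bounded by what the bullet supplies.

A breather has a phase, and its period increases with its energy, as expressed by \eqref{jordan}. A segment with extra energy falls behind in phase, and the transverse coupling then feeds it more energy. In \eqref{block} this appears as two off-diagonal entries of the same sign. A weak bullet starts this feedback linearly, while a narrow high-frequency one starts it through the mean force $(1-J_0(A))\sin B$.

The results are asymptotic and their constants are not explicit. In particular, they do not certify the values $a=1$, $\gamma=2$, $\sigma=2.5$ simulated in \cite{PB}. For the bullets (b), survival of the kink is proved only for times $o(1/\sigma)$. Finally, destruction means here that the field leaves a fixed neighbourhood of all line fields. The later break-up into a chain of localised oscillations, seen numerically in \cite{K21}, remains unproved.

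\end{document}
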